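\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\fa{\mathfrak a}
\newcommand\fd{\mathfrak d}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fr{\mathfrak r}
\newcommand\fs{\mathfrak s}
\newcommand\ft{\mathfrak t}
\newcommand\bG{\mathbf G}
\newcommand\bD{\mathbf D}
\newcommand\bN{\mathbf N}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\hl}{hl}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Characterizing admissible groups by rank conditions]{Characterizing admissible matrix groups\\ by rank conditions}
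\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A matrix group is called admissible if it can serve as the dilation group in a continuous wavelet inversion formula. Bruna, Cuf\'i, F\"uhr and Mir\'o characterized admissibility of abelian groups with real spectrum by a rank condition. We give a characterization by finitely many rank conditions that holds for all closed connected matrix groups, for their lattices, and for all closed solvable matrix groups, with no assumption on the spectrum. For solvable groups one rank condition suffices. In particular, we determine which finite families of commuting matrices admit a wavelet.

We also show that no finite test can cover all groups. In each dimension $n\ge4$ it is undecidable whether a discrete group generated by finitely many integer matrices is admissible. For connected groups given by infinitesimal generators with algebraic entries, the same question is decidable in every dimension.
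\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

We begin with the setting of higher-dimensional wavelet analysis; details can be found in \cite{Fu10,LWWW}. Let $H<\GL(n,\RR)$ be a Lie subgroup with left Haar measure $dh$. Translations, together with dilations by elements of $H$, define a unitary representation
\[
\pi(x,h)f(y)=|\det h|^{-1/2}f(h^{-1}(y-x))
\]
of $\RR^n\rtimes H$ on ${\rm L}^2(\RR^n)$. One calls $H$ \emph{admissible} if, for some $\psi\in{\rm L}^2(\RR^n)$, every $f\in{\rm L}^2(\RR^n)$ is given by the weak integral
\[
f=\int_H\int_{\RR^n}\langle f,\pi(x,h)\psi\rangle\,\pi(x,h)\psi\;dx\,\frac{dh}{|\det h|}.
\]

After the work of Laugesen, Weaver, Weiss and Wilson \cite{LWWW}, admissibility was characterized by F\"uhr \cite{Fu10}. His criterion asks for a measurable fundamental domain for the dual action, and this is hard to test on a given group. Bruna, Cuf\'i, F\"uhr and Mir\'o \cite{BCFM} therefore posed the problem of deciding admissibility from finitely many generators, which may be infinitesimal. They proved that a closed connected abelian group with real spectrum is admissible if and only if $|\det|\not\equiv1$ and one dual orbit is locally free. They also obtained a sufficient condition for exponential solvable groups acting on modules of exponential type \cite[Theorem 23, Corollary 31]{BCFM}. Two examples in their paper show that the criterion breaks down for complex spectrum.

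For groups with one generator the answer is known for any spectrum; see \cite{LSST}. For connected abelian groups, Arnal, Currey, Dali and Oussa \cite{ACDO,ACO} studied local compactness of orbits, with applications to admissibility, and \cite{ACO} gives a computable condition for almost all orbits to have this property. Belti\c t\u a and Belti\c t\u a \cite{BB} extended part of this analysis to connected nilpotent groups. The irreducibly admissible groups in dimension three are classified in \cite{CFO}.

Our purpose is to treat the problem of \cite{BCFM} without assumptions on commutativity or on the spectrum. The guiding observation is that the rank condition should be imposed on a different Lie algebra, obtained by deleting rotational parts. For instance, let $A_1,\dots,A_k$ be any commuting invertible matrices, and let $\lambda(A_j)$ be the logarithm of $A_j$ with the arguments of the eigenvalues omitted. We show that the dilations $A_1^{\ell_1}\cdots A_k^{\ell_k}$, $\ell\in\ZZ^k$, admit a wavelet if and only if some $|\det A_j|\ne1$ and
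\[
\omega\lambda(A_1),\dots,\omega\lambda(A_k)\quad\text{are linearly independent for some row vector }\omega .
\]
This answers the question raised in the introduction of \cite{BCFM}, where the case of positive spectra was worked out.

The paper is organized as follows. Section \ref{sect:adm} collects known criteria and introduces \emph{thick} groups, the closed subgroups of finite covolume in closed matrix groups with finitely many components. Section \ref{sect:shadow} attaches two Lie algebras $\fd\subset\fs$ to a matrix group and explains how to find them from generators. Section \ref{sect:hull} shows that closed solvable groups are thick. Section \ref{sect:main} contains the main result, Theorem \ref{thm:main}, which characterizes the admissible thick groups by rank conditions on $\fd$ and $\fs$. It yields a single rank condition for solvable groups (Corollary \ref{cor:solv}) and an algorithm for connected groups (Corollary \ref{cor:alg}). Finitely generated solvable groups are the subject of Section \ref{sect:fg}. In Section \ref{sect:general} we show that none of the rank conditions can be omitted, and that admissibility of finitely generated groups is undecidable for $n\ge4$ (Theorem \ref{thm:undec}). We do not settle this decision problem for $n=2,3$.

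\section{Admissible matrix groups}\label{sect:adm}

Let $V$ be the space of real row vectors of length $n$, on which matrices act from the right. For a matrix group $H$ we write $H^0$ for its identity component and $H_\omega$ for the stabilizer of $\omega\in V$. For a linear space $\fh$ of matrices we put
\[
\fh_\omega=\{X\in\fh:\omega X=0\},\qquad \omega\fh=\{\omega X:X\in\fh\}.
\]
Likewise, $\ker X=\{\omega\in V:\omega X=0\}$. Admissibility of $H$ means that some $\psi\in{\rm L}^2(\RR^n)$ satisfies the Calder\'on condition
\begin{equation}\label{eqn:cald}
\int_H|\widehat\psi(\omega h)|^2\,dh=1\qquad\text{for a.e. }\omega\in V.
\end{equation}
A \emph{measurable fundamental domain} is a Borel subset of an invariant conull Borel set that meets each orbit of that set exactly once. The modular function of $H$ is $\Delta_H(h)=|\det{\rm Ad}(h)|^{-1}$. We rely on the following results of F\"uhr \cite{Fu98,Fu10}, in the form recorded in \cite[Lemma 1, Theorem 2]{BCFM}.

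\begin{thm}\label{thm:fuhr}
Admissible groups are closed. A closed group $H<\GL(n,\RR)$ is admissible if and only if it has a measurable fundamental domain in $V$, almost all stabilizers $H_\omega$ are compact, and $|\det h|\neq\Delta_H(h)$ for some $h\in H$.
\end{thm}

We also use two facts from \cite{Ef} about a closed matrix group $H$. If $\omega H$ is locally closed, then $H_\omega\backslash H\to\omega H$ is a homeomorphism. If all orbits in an invariant open set are locally closed, then some Borel set meets each of them exactly once.

A closed subgroup $H$ of $\widetilde H$ has \emph{finite covolume} if $\widetilde H/H$ carries an invariant probability measure. This relation is transitive \cite[Lemma 1.6]{Ra}. The next lemma extends one half of \cite[Lemma 16]{BCFM}.

\begin{lemma}\label{lem:covol}
Let $H<\widetilde H$ be closed matrix groups, with $H$ of finite covolume in $\widetilde H$. If $H$ is admissible, so is $\widetilde H$.
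\end{lemma}

\begin{proof}
Let $\psi$ satisfy \eqref{eqn:cald}, and let $\nu$ be the invariant probability measure. With a suitable normalization of Haar measure,
\[
\int_{\widetilde H}|\widehat\psi(\omega g)|^2\,dg=\int_{\widetilde H/H}\int_H|\widehat\psi(\omega gh)|^2\,dh\,d\nu(gH).
\]
For each coset $gH$ the inner integral equals $1$ for almost every $\omega$. By Fubini's theorem, the left side equals $1$ for almost every $\omega$.
\end{proof}

\begin{defn}
A closed matrix group is \emph{thick} if it has finite covolume in a closed matrix group with finitely many connected components.
\end{defn}

\section{The real shadow of a matrix group}\label{sect:shadow}

For a real matrix $X$, let $X^\flat$ be the matrix that equals $X-i\,{\rm Im}(\mu)\mathbf 1$ on the generalized eigenspace of each eigenvalue $\mu\in\CC$. For $h\in\GL(n,\RR)$, let $\lambda(h)$ be the matrix that equals
\[
\log|\mu|\cdot\mathbf 1+\sum_{j=1}^{n-1}\frac{(-1)^{j+1}}{j}(\mu^{-1}h-\mathbf 1)^j
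\]
on the generalized $\mu$-eigenspace of $h$. Both matrices are real and have real spectrum. In terms of the real Jordan decomposition, $X^\flat$ and $\exp\lambda(h)$ are what remains of $X$ and $h$ when the elliptic part is removed. Note that $\ker X\subset\ker X^\flat$ and $\lambda(\exp X)=X^\flat$, and that $\lambda(hh')=\lambda(h)+\lambda(h')$ if $h$ and $h'$ commute.

Let $H$ be any subgroup of $\GL(n,\RR)$. The following notation is used throughout. Let $\bG$ be the identity component of the Zariski closure of $H$ in $\GL(n,\CC)$, and let $\bD=[\bG,\bG]$. Both groups are defined over $\RR$. Put $G=\bG(\RR)^0$, with Lie algebra $\fg$, and $H_1=H\cap G$. Real algebraic groups have finitely many components. Hence $H_1$ is a normal subgroup of finite index in $H$, and it is Zariski dense in $\bG$.

\begin{defn}
We put $\fd=[\fg,\fg]$ and call
\[
\fs=\fd+\Span_\RR\{\lambda(h):h\in H\}
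\]
the \emph{real shadow} of $H$.
\end{defn}

For the standard facts on algebraic groups used below, see \cite{Bo} and \cite[Chapter 4]{Mo}. The commutative group $(\bG/\bD)(\RR)^0$ is a product $T\times E$. Here $T$ is the compact torus of its elliptic elements, and $E$ is the vector group of its elements with positive spectrum. We identify $E$ with its Lie algebra. Let
\[
p:G\to T\times E,\qquad q:G\to E
\]
be the quotient map, which is onto, and its second component. The kernel $D$ of $p$ is an open subgroup of $\bD(\RR)$, with Lie algebra $\fd$. Real algebraic groups are closed under real Jordan decomposition, and their morphisms respect it. Therefore, for $g\in G$ and $X\in\fg$, the matrices $\lambda(g)$ and $X^\flat$ lie in $\fg$, and
\begin{equation}\label{eqn:jordan}
dp(\lambda(g))=(0,q(g)),\qquad dp(X^\flat)=(0,dq(X)).
\end{equation}
Finally, put
\[
F=\Span_\RR q(H_1)\subset E,\qquad M=q^{-1}(F).
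\]
The group $M$ is closed, has finitely many components, contains $H_1$ and $D$, and is normalized by $H$. Since $\lambda(h^k)=k\lambda(h)$, we may replace $H$ by $H_1$ in the definition of $\fs$. Thus \eqref{eqn:jordan} gives
\begin{equation}\label{eqn:shadow}
\fs=dp^{-1}(\{0\}\times F).
\end{equation}

These constructions have classical precedents. For connected $H$, the group $M$ is semi-algebraic in the sense of Goto, who studied orbits of such groups \cite{Go}. Removing rotational parts is a familiar device for solvable groups \cite{AG,GW}. Section \ref{sect:hull} is a variant of the construction of syndetic hulls \cite{FG,Wi}.

The next lemma shows that for abelian or connected groups one need not compute the Zariski closure.

\begin{lemma}\label{lem:compute}
\begin{enumerate}
\item[(a)] If $H$ is abelian and generated by matrices $A_i$ and one-parameter groups $\exp(\RR X_j)$, then $\fd=0$, and $\fs$ is spanned by the $\lambda(A_i)$ and the $X_j^\flat$.
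\item[(b)] If $H$ is connected with Lie algebra $\fh=\Span(X_1,\dots,X_k)$, then $\fd=[\fh,\fh]$ and $\fs=\fd+\Span(X_1^\flat,\dots,X_k^\flat)$.
\item[(c)] If $H\subset\widetilde H$, then the associated groups satisfy $M\subset\widetilde M$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $\bG$ is abelian and $\lambda$ is additive on $H$. In (b), the equality $[\fg,\fg]=[\fh,\fh]$ is Chevalley's theorem \cite[7.9]{Bo}. Moreover $F=dq(\fh)$, so \eqref{eqn:jordan} and \eqref{eqn:shadow} give the formula for $\fs$. In (c), we have $G\subset\widetilde G$ and $D\subset\widetilde D$, so $\widetilde q|_G$ factors through $T\times E$. As $T$ is compact, $\widetilde q|_G=L\circ q$ for a linear map $L:E\to\widetilde E$. Finally, $H_1\subset\widetilde H_1$ gives $L(F)\subset\widetilde F$.
\end{proof}

To work with infinitesimal generators we also need a test for closedness. The following is an explicit form of the classical principle, due to Malcev and Goto, that closedness is detected on tori. The abelian case is \cite[Theorem 15]{BCFM}.

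\begin{prop}\label{prop:closed}
Let $H$ be a connected Lie subgroup with Lie algebra $\fh$. Let $\fr$ be the radical of the ideal $\fh_0=\{X\in\fh:X^\flat\in\fd\}$, and let $i\theta_1,\dots,i\theta_n$ be the weights of $\fr$ on $\CC^n$. Then $\theta=(\theta_1,\dots,\theta_n)$ is real-valued, and $H$ is closed if and only if $\theta(\fr)\subset\RR^n$ is spanned by rational vectors.
\end{prop}

\begin{proof}
Since $H\supset D^0$ and $D/D^0$ is finite, $H$ is closed exactly when $p(H)$ is. By \eqref{eqn:jordan}, $\fh_0=\fh\cap\ker dq$. If $\fh'$ is a linear complement of $\fh_0$ in $\fh$, then $\exp(dp\,\fh')$ is a continuous graph over a subspace of $E$, hence closed. The group $p(H)$ is its product with $\exp(dp\,\fh_0)=p(H)\cap T$. So $H$ is closed exactly when $\exp(dp\,\fh_0)$ is.

Let $T'$ be a maximal compact torus in the radical of $G$, with Lie algebra $\ft'$. We have $\fg=\fd+\rad\fg$, and $\fd\cap\rad\fg=\rad\fd$ consists of nilpotent matrices. Hence $p$ maps $T'$ onto $T$ with finite kernel, and $\ker dq=\fd\oplus\ft'$. With $\ft_0=\fh\cap\ft'$ we obtain $\fh_0=\fd\oplus\ft_0$ and $\fr=\rad\fd\oplus\ft_0$. Thus $\theta$ is real and $\theta(\fr)=\theta(\ft_0)$. Now $\exp(dp\,\fh_0)=p(\exp\ft_0)$ is closed exactly when $\exp\ft_0$ is. Diagonalizing $T'$, we see that this means that $\theta(\ft_0)$ is a rational subspace.
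\end{proof}

\section{From solvable to connected matrix groups}\label{sect:hull}

A group is \emph{virtually solvable} if it has a solvable subgroup of finite index. The following proposition takes the place of the reduction to connected groups in \cite[Section 4]{BCFM}.

\begin{prop}\label{prop:hull}
Let $H$ be closed, with $H/H^0$ virtually solvable.
\begin{enumerate}
\item[(a)] The group $\Lambda=H\cap D^0$ is cocompact and of finite covolume in $D^0$.
\item[(b)] The group $D^0H_1$ is closed, and $H$ has finite covolume in the closed group $HM$. In particular, $H$ is thick.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The Lie algebra $\fh$ of $H$ is invariant under ${\rm Ad}(H)$, so it is an ideal of $\fg$. The Zariski closure $\mathbf B$ of $H^0$ is a connected normal subgroup of $\bG$; let $\mathfrak b$ be the Lie algebra of $\mathbf B(\RR)$. Since $H^0$ acts trivially on $\fg/\fh$, so does $\mathbf B(\RR)$, and therefore $[\fg,\mathfrak b]\subset\fh$. The normal subgroup $\bN=[\bG,\mathbf B]$ has Lie algebra $[\fg,\mathfrak b]_\CC$ by \cite[7.8]{Bo}. Hence $N=\bN(\RR)^0$ is contained in $\Lambda$.

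The image of $H^0$ in $\bG/\bN$ is central, so the image of $H_1$ is virtually solvable. This image is Zariski dense and $\bG/\bN$ is connected. It follows that $\bG/\bN$ is solvable, and that its commutator group $\mathbf U=\bD/\bN$ is unipotent. The covering $D^0/N\to\mathbf U(\RR)$ is an isomorphism, because $\mathbf U(\RR)$ is simply connected.

The group $\Lambda$ contains $[H_1,H_1]$, which is Zariski dense in $\bD$. Thus $\Lambda/N$ is a closed Zariski dense subgroup of a real unipotent group. Such subgroups are cocompact and of finite covolume \cite[Theorem 2.1]{Ra}.

(b) By (a), $J=D^0H_1$ is the product of a compact set and $H_1$, so it is closed. The space $J/H_1\cong D^0/\Lambda$ has a unique $D^0$-invariant probability measure. Since $H_1$ normalizes $D^0$, uniqueness makes this measure $J$-invariant.

Next, $J$ contains $[G,G]$, so it is normal in $M$. The group $M/J$ is compact, because $D/D^0$ is finite, $T$ is compact and $q(H_1)$ spans $F$. Finally, $HM$ is a finite union of cosets of $M$. By transitivity, $H_1$ has finite covolume in $HM$. Pushing the measure forward to $HM/H$ finishes the proof.
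\end{proof}

\section{Admissibility for thick matrix groups}\label{sect:main}

We call $\omega\in V$ \emph{generic} if both $\dim\omega\fs$ and $\dim\omega\fd$ take their largest values at $\omega$. The generic points form a nonempty Zariski open set. We write $\beta(X,Y)=\tr(XY)$ for the trace form.

Let $\fa\subset\fd$ be maximal among the commutative subalgebras that consist of $\RR$-diagonalizable matrices, and put
\[
\mathcal W=\{\ker X:X\in\fa,\ X\ne0\}.
\]
Each member of $\mathcal W$ is a sum of joint eigenspaces of $\fa$. So $\mathcal W$ has at most $2^n$ members.

\begin{thm}\label{thm:main}
A thick group $H<\GL(n,\RR)$ is admissible if and only if the following conditions hold:
\begin{enumerate}
\item[(i)] $|\det h|\ne\Delta_H(h)$ for some $h\in H$;
\item[(ii)] for some generic $\omega$, we have $\fs_\omega\subset\fd$ and $\beta$ is nondegenerate on $\fs_\omega$;
\item[(iii)] $W+\omega\fd\ne V$ for all $W\in\mathcal W$ and all $\omega\in W$.
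\end{enumerate}
This applies to every closed group with virtually solvable group of components, and to its closed subgroups of finite covolume. For an arbitrary closed matrix group, the three conditions are sufficient.
\end{thm}

The proof uses three lemmas, which hold for any $H$. Let $\overline G$ be the Zariski closure of $H$ in $\GL(n,\RR)$. It contains $G$ with finite index, and its orbits in $V$ are locally closed \cite[3.1.3]{Zi}.

\begin{lemma}\label{lem:orbits}
For every $\omega\in V$, the orbit $\omega M$ is closed in $\omega\overline G$. The stabilizer $M_\omega$ is compact if and only if $\fs_\omega\subset\fd$ and $D_\omega$ is compact.
\end{lemma}

\begin{proof}
The group $G_\omega$ is open in a real algebraic group. So it has finitely many components, and $p(G_\omega)$ is closed. The group $q(G_\omega)$ contains the subspace $E_\omega=dq(\fg_\omega)$ with finite index, and hence equals it. Consequently
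\[
G_\omega M=q^{-1}(E_\omega+F),\qquad q(M_\omega)=E_\omega\cap F .
\]
The first set is closed. So is $\overline G_\omega M$, which is a finite union of its translates. This proves the first assertion.

If $X\in\fg_\omega$, then $X^\flat\in\fg_\omega$. Hence \eqref{eqn:jordan} and \eqref{eqn:shadow} give $dp(\fs_\omega)=\{0\}\times(E_\omega\cap F)$. So $\fs_\omega\subset\fd$ holds exactly when $q(M_\omega)=0$. If $M_\omega$ is compact, then $q(M_\omega)=0$ and the closed subgroup $D_\omega$ is compact. Conversely, if $q(M_\omega)=0$, then $M_\omega$ is an extension of the compact group $p(G_\omega)\cap T$ by $D_\omega$. It is then compact as soon as $D_\omega$ is.
\end{proof}

Let $Z$ be the set of all $\omega$ such that $\fd_\omega$ contains a nonzero $\RR$-diagonalizable matrix.

\begin{lemma}\label{lem:trace}
For $\omega\in V$ the following are equivalent:
\begin{enumerate}
\item[(a)] $D_\omega$ is compact;
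\item[(b)] $\beta$ is negative definite on $\fd_\omega$;
\item[(c)] $\beta$ is nondegenerate on $\fd_\omega$, and $\omega\notin Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
A compact matrix group is conjugate to a group of orthogonal matrices, so (a) implies (b). Clearly (b) implies (c).

Assume (c). The group $D_\omega$ is open in the real algebraic group $\bD(\RR)_\omega$. The Lie algebra of the unipotent radical of this group acts as zero on every composition factor of the $\fd_\omega$-module $V$. It is therefore $\beta$-orthogonal to $\fd_\omega$, and so it vanishes. Thus the group is reductive. By Mostow's theorem \cite{Mos}, it is stable under transposition in a suitable basis. In this basis, the symmetric part of any element of $\fd_\omega$ lies in $\fd_\omega$, and it is zero because $\omega\notin Z$. So $D_\omega^0$ is a closed group of orthogonal matrices. Since $D_\omega$ has finitely many components, (a) follows.
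\end{proof}

\begin{lemma}\label{lem:sard}
The set $Z$ is null if and only if condition {\rm(iii)} holds.
\end{lemma}

\begin{proof}
Every commutative subalgebra of $\fd$ consisting of $\RR$-diagonalizable matrices lies in the Lie algebra of an $\RR$-split torus of $\bD$, namely the Zariski closure of its exponential. In particular, $\fa$ is the Lie algebra of a maximal $\RR$-split torus. All such tori are conjugate under $\bD(\RR)$ \cite[15.14]{Bo}. Hence $Z$ is the union of the images of the finitely many smooth maps
\[
W\times\bD(\RR)\to V,\qquad(\omega,d)\mapsto\omega d\qquad(W\in\mathcal W).
\]
The differential at $(\omega,d)$ has image $(W+\omega\fd)d$. If (iii) holds, all points are critical, and $Z$ is null by Sard's theorem. If (iii) fails, one of the maps is a submersion at some point, and $Z$ has interior.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $H$ is admissible and has finite covolume in a closed group $\widetilde H$ with finitely many components. By Proposition \ref{prop:hull}, $\widetilde H$ has finite covolume in $\widetilde H\widetilde M$. By Lemma \ref{lem:covol} the latter group is admissible, so almost all of its stabilizers are compact. It contains the closed group $M$, by Lemma \ref{lem:compute}(c). Hence $M_\omega$ is compact for almost every $\omega$. Lemmas \ref{lem:orbits} and \ref{lem:trace} now show that (ii) holds and that $Z$ is null. Lemma \ref{lem:sard} gives (iii), and (i) is part of Theorem \ref{thm:fuhr}.

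Conversely, let $H$ be any closed group satisfying (i)--(iii), and let $\omega_0$ be a point as in (ii). On the generic set, the spaces $\fd_\omega\subset\fs_\omega$ have constant dimensions and depend continuously on $\omega$. They agree at $\omega_0$, hence at every generic point. By Cramer's rule, on a Zariski neighborhood of $\omega_0$ the space $\fd_\omega$ has a basis depending rationally on $\omega$. The Gram determinant of $\beta$ in this basis is a rational function which is nonzero at $\omega_0$. So $\beta$ is nondegenerate on $\fd_\omega$ for almost every $\omega$. By Lemmas \ref{lem:trace} and \ref{lem:sard}, the set
\[
\Omega=\{\omega\text{ generic}:\beta\text{ is negative definite on }\fd_\omega\}
\]
is conull. It is open, and it is $H$-invariant because $H$ normalizes $\fd$ and $\fs$.

Let $\omega\in\Omega$. By Lemmas \ref{lem:orbits} and \ref{lem:trace}, $M_\omega$ is compact. Hence so are $(H_1)_\omega$ and its finite extension $H_\omega$. Moreover, $M_\omega H_1$ is closed in $M$. Since $\omega M$ is locally closed, it is homeomorphic to $M_\omega\backslash M$. It follows that $\omega H_1$ is closed in $\omega M$, and therefore in $\omega\overline G$. The orbit $\omega H$ is a finite union of translates of $\omega H_1$, so it too is closed in $\omega\overline G$. Thus all $H$-orbits in $\Omega$ are locally closed, and a measurable fundamental domain exists. By Theorem \ref{thm:fuhr}, $H$ is admissible.

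The groups named at the end of the theorem are thick by Proposition \ref{prop:hull} and transitivity of finite covolume.
\end{proof}

\begin{cor}\label{cor:solv}
A closed virtually solvable group $H<\GL(n,\RR)$ is admissible if and only if
\begin{enumerate}
\item[(i)] $|\det h|\ne\Delta_H(h)$ for some $h\in H$;
\item[(ii)] for some $\omega\in V$, the map $\fs\ni X\mapsto\omega X$ is injective.
\end{enumerate}
\end{cor}

\begin{proof}
Here $\bG$ is solvable, so $\bD$ is unipotent. Hence $\beta$ vanishes on $\fd$, and $\mathcal W$ is empty. Condition (ii) of the theorem therefore says that $\fs_\omega=0$ at a generic point. Any point with $\fs_\omega=0$ is generic.
\end{proof}

If $H$ is connected and abelian with real spectrum, then $\fs=\fh$, and we recover \cite[Theorem 23]{BCFM}. In contrast to \cite[Corollary 31]{BCFM}, the conditions are also necessary for nonabelian groups, and neither connectedness nor exponential type is assumed.

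\begin{cor}\label{cor:alg}
There is an algorithm which, given matrices with real algebraic entries that span a Lie algebra $\fh\subset gl(n,\RR)$, decides whether the connected Lie subgroup with Lie algebra $\fh$ is admissible.
\end{cor}

\begin{proof}
All eigenvalues that occur are algebraic, so we can compute exactly. Lemma \ref{lem:compute}(b) gives $\fd$ and $\fs$. The map $X\mapsto X^\flat+\fd$ is linear on $\fh$, so $\fh_0$, $\fr$ and $\theta$ in Proposition \ref{prop:closed} are found by linear algebra. The group is closed exactly when the reduced echelon basis of $\theta(\fr)$ is rational. If it is not closed, it is not admissible.

Otherwise Theorem \ref{thm:main} applies. Condition (i) says that $\tr X+\tr{\rm ad}_\fh X$ does not vanish identically on $\fh$. The defining property of $\fa$ is a first-order property of a basis, so a basis with algebraic entries can be found by Tarski's decision procedure. This determines $\mathcal W$. Conditions (ii) and (iii) ask for the ranks of matrices whose entries are rational functions on $V$ or on $W$. These ranks are found by Gauss elimination.
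\end{proof}

\section{Finitely generated solvable matrix groups}\label{sect:fg}

In this section $H=\langle A_1,\dots,A_k\rangle$ carries counting measure. We do not assume that $H$ is discrete in $\GL(n,\RR)$, since the rank condition turns out to detect this. Recall that the \emph{Hirsch length} $\hl(H)$ of a virtually polycyclic group is the number of infinite factors in a subnormal series with cyclic or finite factors.

\begin{thm}\label{thm:fg}
A virtually solvable group $H=\langle A_1,\dots,A_k\rangle<\GL(n,\RR)$ is admissible if and only if $|\det A_j|\ne1$ for some $j$, the group $H$ is virtually polycyclic, and
\[
\dim\omega\fs=\hl(H)\quad\text{for some }\omega\in V.
\]
\end{thm}

\begin{proof}
The group $D$ is connected and unipotent, and $\Lambda=H\cap D$ is Zariski dense in it. We have $H_1/\Lambda\cong p(H_1)$ and $\dim\fs=\dim\fd+\dim F$. We use Malcev's theory of lattices in nilpotent groups \cite[Chapter II]{Ra}.

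Let $H$ be admissible. It is closed and countable, hence discrete. By Proposition \ref{prop:hull}(a), $\Lambda$ is a lattice in $D$. So it is finitely generated nilpotent, with $\hl(\Lambda)=\dim\fd$. By Proposition \ref{prop:hull}(b), the countable group $p(H_1)$ is closed. It is thus a lattice in $T\times F$, finitely generated of rank $\dim F$. Hence $H$ is virtually polycyclic with $\hl(H)=\dim\fs$. Corollary \ref{cor:solv} gives the remaining assertions.

Conversely, assume the three conditions. Then $\Lambda$ is finitely generated, torsion-free and nilpotent. So it is a lattice in a simply connected nilpotent Lie group $D'$ of dimension $\hl(\Lambda)$, and the inclusion of $\Lambda$ extends to a homomorphism $D'\to D$. This homomorphism is onto by Zariski density. Thus $\hl(\Lambda)\ge\dim\fd$. If equality holds, the homomorphism is an isomorphism and $\Lambda$ is discrete.

Similarly, the finitely generated abelian group $p(H_1)$ has rank at least $\dim F$. If equality holds, then $q(H_1)$ is a lattice in $F$ and $p(H_1)\cap T$ is finite, so $p(H_1)$ is discrete. Adding the two inequalities gives
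\[
\hl(H)\ge\dim\fs\ge\dim\omega\fs=\hl(H).
\]
So equality holds throughout. Then $\Lambda$ and $p(H_1)$ are discrete, hence so is $H$, and $\fs_\omega=0$. Corollary \ref{cor:solv} shows that $H$ is admissible.
\end{proof}

\begin{cor}\label{cor:comm}
Let $A_1,\dots,A_k\in\GL(n,\RR)$ commute, and write $A^\ell=A_1^{\ell_1}\cdots A_k^{\ell_k}$. There exists $\psi\in{\rm L}^2(\RR^n)$ with
\[
\sum_{\ell\in\ZZ^k}|\widehat\psi(\omega A^\ell)|^2=1\quad\text{for a.e. }\omega
\]
if and only if $|\det A_j|\ne1$ for some $j$, and $\omega\lambda(A_1),\dots,\omega\lambda(A_k)$ are linearly independent for some $\omega\in V$.
\end{cor}

\begin{proof}
Either side forces $\ell\mapsto A^\ell$ to be injective. For the first, a nontrivial kernel would repeat each term of the sum infinitely often. For the second, use $\lambda(A^\ell)=\sum_j\ell_j\lambda(A_j)$. So we may assume $H\cong\ZZ^k$, and apply Theorem \ref{thm:fg} and Lemma \ref{lem:compute}(a).
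\end{proof}

The entries of $\lambda(A_j)$ involve logarithms. As in \cite[Section 6]{BCFM}, the test is therefore finite in the sense of exact real arithmetic; unlike Corollary \ref{cor:alg}, it is not a statement about Turing machines.

\section{The general case: Counterexamples and undecidability}\label{sect:general}

We first illustrate the conditions of Section \ref{sect:main}.

\begin{ex}
The two abelian counterexamples in \cite[Section 7]{BCFM} fail for apparently different reasons: one has noncompact stabilizers, and the other has no measurable fundamental domain. Corollary \ref{cor:solv} explains both. Let the matrices act on column vectors, as in the computations there, and let $E_{jk}$ be the matrix units. The first shadow contains $E_{12},E_{13},iE_{13}$, and the second contains $E_{23},iE_{23},E_{24}$. In each case three $\RR$-independent matrices take values in one complex line, so the rank condition fails at every point.
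\end{ex}

\begin{ex}
Each of the following connected groups satisfies all but one of the requirements in Theorem \ref{thm:main}.
\begin{enumerate}
\item[(a)] Let $H$ consist of the upper triangular $2\times2$ matrices with positive diagonal. At the generic point $\omega=(1,0)$ we have $\fs_\omega=\RR E_{22}$. Only the inclusion $\fs_\omega\subset\fd$ fails.
\item[(b)] Let $H=\SL(2,\RR)\times\RR^+$ act on $\RR^2\oplus\RR$. At generic points, $\fs_\omega$ is a line of nilpotent matrices in $\fd$, and $\mathcal W=\{0\oplus\RR\}$. Only the nondegeneracy fails.
\item[(c)] Let $H=\RR^+\cdot{\rm SO}(2,1)^0$ act on $\RR^3$. Condition (ii) holds at timelike vectors. The kernel $W$ of an infinitesimal boost is a spacelike line, and $\omega\fd=W^\perp$ for nonzero $\omega\in W$. Only (iii) fails.
\end{enumerate}
\end{ex}

One might hope for a finite test that covers all finitely generated groups. We now show that there is none.

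\begin{thm}\label{thm:undec}
Let $n\ge4$. There is no algorithm which, given finitely many integer matrices that generate a discrete subgroup of $\GL(n,\RR)$, decides whether this subgroup is admissible.
\end{thm}

We use Mihailova's fibre products \cite{Mih}, a standard source of undecidable problems about matrix groups; see for instance \cite{BK,Ca}. To connect them with admissibility, we embed the two factors very differently. The first is a lattice, and the second is so sparse that a spectral gap for the first controls the whole group.

Let $Q$ be a finitely presented group with unsolvable word problem. After taking a free product, we may assume that its first two generators $x_1,x_2$ generate a free group of rank two. Rabin's construction, in the form of \cite[Lemma 3.6]{Mil}, computes from any word $w$ a finite presentation of a group $Q_w$, by adding three generators and finitely many relations. If $w=1$ in $Q$, then $Q_w$ is trivial. Otherwise the natural map $Q\to Q_w$ is injective.

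Write $Q_w=\Gamma/N_w$, where $\Gamma$ is free on $x_1,\dots,x_m$, with $m$ independent of $w$, and $N_w$ is the normal closure of the finite set $R_w$ of relators. Then
\begin{equation}\label{eqn:rabin}
N_w=\Gamma\ \text{ if } w=1\text{ in }Q,\qquad N_w\cap\langle x_1,x_2\rangle=\{1\}\ \text{ otherwise.}
\end{equation}
We fix an identification of $\Gamma$ with a subgroup of finite index in $\SL(2,\ZZ)$. Put $S=\SL(2,\RR)$ and $K={\rm SO}(2)$. Let $\pi_w$ be the right regular representation of $S$ on ${\rm L}^2(N_w\backslash S)$.

\begin{lemma}\label{lem:gap}
There are $C,\eta>0$ such that
\[
|\langle\pi_w(g)u,v\rangle|\le C\|g\|^{-\eta}\|u\|_2\|v\|_2
\]
for all words $w\ne1$ in $Q$, all $g\in S$, and all $K$-fixed $u,v\in{\rm L}^2(N_w\backslash S)$.
\end{lemma}

\begin{proof}
Consider the representation $\sigma=\bigoplus_{w\ne1}\ell^2(N_w\backslash\Gamma)$ of $\Gamma$. By \eqref{eqn:rabin}, its restriction to the nonamenable group $\langle x_1,x_2\rangle$ is a multiple of the regular representation. So $\sigma$ has no almost invariant vectors. This property is preserved by induction from a lattice to a Lie group \cite[Corollary 2]{BC}. Hence ${\rm Ind}_\Gamma^S\sigma=\bigoplus_{w\neq1}\pi_w$ has no almost invariant vectors.

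Decompose this representation into irreducibles. A matrix coefficient of $K$-fixed vectors $u,v$ becomes an integral, against a measure of total variation at most $\|u\|_2\|v\|_2$, of the positive definite spherical functions
\[
\varphi_s(g)=\int_K\|gke_1\|^{s-1}\,dk,\qquad s\in i\RR\cup[0,1];
\]
see \cite{HT}. As $s\to1$, we have $\varphi_s\to1$ uniformly on compact sets. So the absence of almost invariant vectors gives $s_0\in(0,1)$, independent of $u$ and $v$, such that only parameters with ${\rm Re}\,s\le s_0$ occur. For real $s$, the value $\varphi_s(g)$ is an even convex function of $s$. Hence, for the parameters that occur,
\[
|\varphi_s(g)|\le\varphi_{s_0}(g)\le\|g\|^{s_0-1}\cdot\frac1{2\pi}\int_0^{2\pi}|\cos t|^{s_0-1}\,dt .
\]
The integral is finite, and we take $\eta=1-s_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undec}]
It suffices to treat $n=4$, because adjoining an identity block does not affect admissibility. Indeed, the conditions of Theorem \ref{thm:fuhr} pass to the larger space. In the other direction, restrict $\widehat\psi$ in \eqref{eqn:cald} to a typical slice.

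\emph{Construction of the groups.} Choose $L>1$ with $(2m-1)L^{-\eta}<1$. Take $m$ hyperbolic elements of $\SL(2,\ZZ)$ with $2m$ distinct eigenlines. Surround these lines by closed double cones that meet only at $0$, and fix a unit vector outside all the cones. A sufficiently high power of each element, or of its inverse, maps the complement of its repelling cone into its attracting cone, and stretches vectors in that complement by at least $L$. Sending $x_1,\dots,x_m$ to such powers defines a homomorphism $\rho:\Gamma\to\SL(2,\ZZ)$. Applying a reduced word to the fixed vector gives $\|\rho(b)\|\ge L^{|b|}$, where $|b|$ is word length. So $\rho$ is injective, and
\begin{equation}\label{eqn:sum}
\sum_{b\in\Gamma}\|\rho(b)\|^{-\eta}<\infty.
\end{equation}
The map $\rho$ is chosen once and does not depend on $w$.

Identify $V=\RR^4$ with the space of real $2\times2$ matrices. Let $H_w$ be the group of maps
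\[
y\mapsto2^k a^{-1}y\,\rho(b)\qquad(k\in\ZZ,\ a,b\in\Gamma,\ a\in N_wb).
\]
Since $-\mathbf 1\notin\Gamma$, different triples $(k,a,b)$ give different maps. The maps with $k=0$ lie in $\SL(4,\ZZ)$, and the determinant in general is $16^k$. So $H_w$ is discrete. It is generated by the triples $(1,1,1)$, $(0,x_j,x_j)$ for $1\le j\le m$, and $(0,r,1)$ for $r\in R_w$. These are integer matrices computable from $w$. It remains to prove that $H_w$ is admissible if and only if $w\ne1$ in $Q$. We work in the invariant conull set $\GL(2,\RR)\subset V$, where Lebesgue measure is equivalent to Haar measure.

\emph{The case $w=1$.} Now $H_w$ contains the left translations by the lattice $\Gamma'=2^\ZZ\Gamma$ of $\GL(2,\RR)$, and the right translations by powers of $c=\rho(x_1)$. As a countable linear group, $H_w$ acts freely outside an invariant null set. Suppose that it has a measurable fundamental domain $Y$. Then $Y$ has positive measure, and we may assume that its points are invertible and have trivial stabilizers. The sets $\Gamma'Yc^j$, $j\in\ZZ$, are pairwise disjoint. Their images in $\Gamma'\backslash\GL(2,\RR)$ all have the same positive measure. This is impossible in a space of finite measure. So $H_w$ is not admissible.

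\emph{The case $w\ne1$.} Write $N=N_w$. Fix $r>1$ and let $B=\{y\in S:\|y\|\le r\}$. For $b\in\Gamma$ put
\[
f_b(Ny)=\sum_{a\in Nb}\mathbf 1_B(a^{-1}y).
\]
These functions on $N\backslash S$ are right $K$-invariant, and $f_1$ is bounded with compact support. Since $N$ is normal in $\Gamma$, we have $f_b(Ny)=f_1(Nb^{-1}y)$, and so $\|f_b\|_2=\|f_1\|_2$. Unfolding the integral over $N\backslash S$, and using Lemma \ref{lem:gap} and \eqref{eqn:sum}, we get
\begin{align*}
\int_B\sum_{b\in\Gamma}\sum_{a\in Nb}\mathbf 1_B(a^{-1}y\rho(b))\,dy
&=\sum_{b\in\Gamma}\langle\pi_w(\rho(b))f_b,f_1\rangle\\
&\le C\|f_1\|_2^2\sum_{b\in\Gamma}\|\rho(b)\|^{-\eta}<\infty.
\end{align*}
Let $r$ run through the integers. It follows that for almost every $y\in S$, each compact set contains $a^{-1}y\rho(b)$ for only finitely many pairs $(a,b)$ with $a\in Nb$. The same holds on $S\tau$, where $\tau={\rm diag}(1,-1)$: in the estimate, replace $\rho(b)$ by $\tau\rho(b)\tau$, which has the same norm.

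Every invertible matrix is a positive multiple of an element of $S\cup S\tau$, and the triple $(k,a,b)$ multiplies its determinant by $4^k$. Put $\kappa(y)=\|y\|+\|y^{-1}\|$. We conclude that the set of $y\in\GL(2,\RR)$ for which
\[
\{h\in H_w:\kappa(yh)\le r\}\quad\text{is finite for every }r
\]
is conull. This set is Borel and invariant, and its points have finite stabilizers. On each of its orbits, $\kappa$ attains its minimum at finitely many points. Choosing the lexicographically first of these gives a measurable fundamental domain. Finally, $\det(2\cdot\mathbf 1_4)\neq1$. By Theorem \ref{thm:fuhr}, $H_w$ is admissible.
\end{proof}

\begin{rem}
The nontrivial normal subgroup $N_w$ of $\Gamma$ and the free group $\rho(\Gamma)$ are both Zariski dense in $S$. Hence all the groups $H_w$ have the same algebras $\fd\cong sl(2,\RR)\oplus sl(2,\RR)$ and $\fs=\RR\mathbf 1\oplus\fd$. They all satisfy condition (i) of Theorem \ref{thm:main}, yet only some are admissible. So thickness cannot be dropped from that theorem, and no other condition on $\fd$ and $\fs$ could replace (ii) and (iii) for all closed groups.
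\end{rem}

\end{document}
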